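\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{maintheorem}{Theorem}
\renewcommand\themaintheorem{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bM}{\overline{\mathcal{M}}}
\newcommand{\bD}{\overline{\mathcal{D}}}

\begin{document}

\title{Morse--Smale Flows on Topological Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qin used topological equivalence to describe the moduli spaces and the CW structure of a Morse--Smale gradient flow for an arbitrary metric. This paper removes the smooth structure itself.

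We prove that a closed topological manifold carries a Morse--Smale flow if and only if it is not a nonsmoothable $4$-manifold. The compactified moduli spaces of such a flow are manifolds with corners, and its unstable manifolds form a CW decomposition, even when the manifold has no triangulation. We also classify these flows: their topological equivalence classes are in bijection with the flow categories whose morphism spaces are manifolds with corners and whose links are spheres. The classification covers all smooth Morse--Smale gradient flows, and up to dimension four every class contains a smooth one.
\end{abstract}
\maketitle

\section{Introduction}

In the paper \cite{qin}, Qin proved that the compactified moduli spaces of a Morse--Smale gradient flow are manifolds with corners, and that the compactified unstable manifolds are the cells of a CW decomposition, whatever the metric. This answered in a strong form a question going back to Thom and Smale. (See \cite{AM} for the history and another proof.) His method is to replace the flow by a topologically equivalent one which is standard near the critical points.

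The method works because these conclusions depend only on the partition of the manifold into oriented orbits. Their natural setting is therefore a topological manifold, and one is led to ask: {\it Which closed topological manifolds carry a Morse--Smale flow, and what are the topological equivalence classes of such flows?} We answer both parts for flows without closed orbits, which are the only ones considered here.

Transversality has to be expressed without tangent spaces. We call a continuous gradient-like flow \emph{Morse--Smale} if it has linear charts at its rest points such that, along each connecting orbit, the projections given by the two charts commute (see Definition \ref{def_split}). The stable and unstable manifolds then meet locally like transverse linear subspaces. The condition is invariant under topological equivalence. By Theorem \ref{thm_C}, it holds for every smooth Morse--Smale gradient flow.

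\begin{maintheorem}\label{thm_A}
A closed topological manifold $M$ carries a Morse--Smale flow if and only if it is not a nonsmoothable $4$-manifold. If $\dim M\geq 5$, then for every handle decomposition of $M$ there is such a flow with one rest point of index $k$ for each $k$-handle.
\end{maintheorem}

\begin{maintheorem}\label{thm_B}
Suppose $\phi$ is a Morse--Smale flow on a closed topological manifold $M$. Then its compactified moduli spaces are compact topological manifolds with corners and admit associative gluing maps. Its compactified unstable manifolds are closed discs, and their evaluation maps are the characteristic maps of a CW decomposition of $M$. The stable manifolds form a second CW decomposition, transverse to the first.
\end{maintheorem}

In every dimension $n\geq5$ there are closed manifolds with no triangulation \cite{manolescu}. Theorems \ref{thm_A} and \ref{thm_B} give these manifolds a pair of dual cell decompositions and a flow category.

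The \emph{flow category} of a flow has the rest points as objects and the broken trajectories as morphisms. We call an abstract flow category \emph{spherical} if its morphism spaces are manifolds with corners of the expected dimensions and the two links of each object are spheres (see Definition \ref{def_spherical}).

\begin{maintheorem}\label{thm_C}
Taking the flow category is a bijection from the topological equivalence classes of Morse--Smale flows on closed topological $n$-manifolds to the isomorphism classes of spherical flow categories of dimension $n$. Every smooth gradient flow of a Morse function which satisfies transversality is Morse--Smale in the above sense. If $n\leq4$, then every class contains such a smooth flow.
\end{maintheorem}

The following is the earlier work closest to these theorems. Handle decompositions exist in dimensions at least five by Kirby and Siebenmann \cite[Essay III]{KS} and Quinn \cite{quinn1}. In dimensions at least six, \cite[Essay III]{KS} also derives Morse functions and CW structures from them. These results provide no transversality between invariant manifolds and no moduli spaces. Topological analogues of Morse--Smale flows have been studied under the name of regular flows. Galkin and Pochinka \cite[thm.\ 1]{GP} show that a $4$-manifold carrying one is smoothable, so the obstruction in Theorem \ref{thm_A} is not new. What is new is that there is no other obstruction.

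The classification of smooth gradient-like Morse--Smale flows is classical in dimensions two and three. In higher dimensions the results concern special classes, mainly flows with no orbits between saddles. We refer to Gurevich \cite{gurevich} for an account and for the case of two connected saddles in dimension four. Theorem \ref{thm_C} puts no restriction on the rest points or on their connections.

The main difficulty lies in Theorem \ref{thm_A}. Topological transversality \cite{quinn2} makes an attaching sphere a union of fibres of the normal bundle of a belt sphere. \emph{This is not enough to attach the next handle.} To control the closures of the stable manifolds, the belt sphere must at the same time be a union of fibres of the normal bundle of the attaching sphere. In the smooth and PL categories such product positions are familiar (compare the tubular families of \cite{PS} and the transverse CW complexes of \cite[chap.\ VII]{BRS}). In the topological category a submanifold need not even have a normal bundle \cite{RS}. Lemma \ref{lem_transversality} obtains the symmetric position by smoothing the belt sphere in the smooth structure carried by the attaching region. The obstructions are concentrated at isolated points, which the attaching sphere can avoid.

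Theorem \ref{thm_C} follows the idea of Cohen, Jones and Segal \cite{CJS} that a manifold should be recovered from its flow category. Associative gluing was constructed for smooth moduli spaces by Qin \cite{qin2} and Wehrheim \cite{wehrheim}. Our topological version uses the $W$-construction of Boardman and Vogt \cite{BV}.

The paper has two parts. Sections \ref{sec_transversality}--\ref{sec_existence} construct Morse--Smale flows. Sections \ref{sec_equivalence}--\ref{sec_CW} classify them and describe their CW structures. The smoothing theory which we need is collected in the Appendix.

\section{Preliminaries}

Manifolds are topological unless they are said to be smooth. We write $B^k_\epsilon$ for the open ball of radius $\epsilon$ in $\R^k$, $B^k=B^k_1$, $D^k$ for the closed unit ball, and $S^{-1}=\emptyset$. A \emph{topological equivalence} of flows is a homeomorphism which maps orbits to orbits and preserves their directions.

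\begin{definition}
A continuous flow on a compact metric space is \emph{gradient-like} if it has finitely many rest points, and they can be numbered $1,\dots,\ell$ so that each nonconstant orbit runs from a rest point to one with a smaller number.
\end{definition}

We identify the rest points with their numbers. For any such numbering there is a continuous function $f$ which decreases strictly along nonconstant orbits and satisfies $f(p)=p$ at each rest point \cite[chap.\ II]{conley}. As in \cite{qin}, $\cD(p)$ and $\cA(p)$ denote the unstable and the stable set of $p$.

A \emph{broken trajectory} $\gamma_0\cdots\gamma_m$ from $p_0$ to $p_{m+1}$ is the union of the closures of nonconstant orbits $\gamma_i$ running from $p_i$ to $p_{i+1}$. Let $\bM(p,q)$ be the set of broken trajectories from $p$ to $q$ with the Hausdorff metric, and put $\bM(p,p)=\{p\}$. Each $\Gamma\in\bM(p,q)$ has exactly one point $\Gamma(s)$ on each level $f=s$ with $q\leq s\leq p$.

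\begin{lemma}\label{lem_compact}
The space $\bM(p,q)$ is compact, and $\Gamma(s)$ is continuous in $(\Gamma,s)$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be a Hausdorff limit of $\Gamma_\nu\in\bM(p,q)$. It is closed and invariant, contains $p$ and $q$, and satisfies $f(\Lambda)=[q,p]$. Suppose $z\in\Lambda$ is not a rest point and its orbit meets the level $s$. By continuity of the flow, $\Gamma_\nu(s)$ converges to the point of this orbit on that level. Thus $\Lambda$ has exactly one point on each level, and it is a broken trajectory. The second claim follows from the same uniqueness.
\end{proof}

In the smooth case it follows that this topology is the one used in \cite{qin}.

\begin{definition}
A \emph{flow category} $\cC$ has finitely many objects, compact metrizable morphism spaces $\cC(p,q)$, and a continuous composition, written from left to right. We require that each $\cC(p,p)$ is a point, that the relation $\cC(p,q)\neq\emptyset$ is a partial order $p\succeq q$, and that each nonidentity morphism is uniquely a composite of indecomposable ones. Let $\cC^\circ(p,q)$ be the open set of indecomposable morphisms.

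The \emph{lower link} $L^-(p)$ is the quotient of $\bigsqcup_{q\prec p}\cC(p,q)$ which identifies morphisms with the same first indecomposable factor. The \emph{upper link} $L^+(p)$ is the quotient of $\bigsqcup_{r\succ p}\cC(r,p)$ which identifies morphisms with the same last factor.
\end{definition}

The spaces $\bM(p,q)$ form the flow category of a gradient-like flow. Isomorphisms of flow categories are required to be homeomorphisms on morphism spaces.

\begin{definition}\label{def_spherical}
A flow category is \emph{spherical of dimension $n$} if its objects have indices $\ind(p)\in\{0,\dots,n\}$ such that the following holds.

(1). Suppose $\Gamma=\gamma_0\cdots\gamma_m\in\cC(p,q)$ with $\gamma_i\in\cC^\circ(p_i,p_{i+1})$. Then $\Gamma$ has an open neighborhood homeomorphic to $\R^e\times[0,1)^m$, where $e+m=\ind(p)-\ind(q)-1$. A morphism in it factors through an object $r\neq p,q$ exactly when $r=p_i$ and the $i$-th of the last $m$ coordinates vanishes.

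(2). The links $L^-(p)$ and $L^+(p)$ are homeomorphic to $S^{\ind(p)-1}$ and $S^{n-\ind(p)-1}$.
\end{definition}

Now consider a gradient-like flow on a closed $n$-manifold $M$. A \emph{Morse chart} at a rest point $p$ is an open embedding $\chi_p:B^{k_p}\times B^{c_p}\to M$, where $k_p+c_p=n$ and $\chi_p(0)=p$, with the following property. Every orbit which meets the image meets it in exactly one arc of an orbit of the linear flow $(e^tx,e^{-t}y)$, with the same direction. We call $k_p$ the index of $p$.

An orbit which passes through the chart has \emph{exit coordinates} if $x\neq0$, and \emph{entrance coordinates} if $y\neq0$. They are, respectively,
\[
(\theta,v)=\Big(\frac{x}{|x|},\,|x|y\Big)\in S^{k_p-1}\times B^{c_p},\qquad
(u,\eta)=\Big(|y|x,\,\frac{y}{|y|}\Big)\in B^{k_p}\times S^{c_p-1}.
\]
The orbit lies in $\cD(p)$ if $v=0$, and in $\cA(p)$ if $u=0$. Otherwise both coordinates exist, and
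\begin{equation}\label{eq_passage}
u=t\theta,\qquad v=t\eta,\qquad t=|x||y|.
\end{equation}
The \emph{holonomy} $h_{pq}$ sends the exit coordinates of an orbit at $p$ to its entrance coordinates at $q$. It is a homeomorphism between open sets.

\begin{definition}\label{def_split}
The flow is \emph{split} at an orbit $\gamma$ from $p$ to $q$ if there are an open disc $N$ of dimension $k_p-k_q-1$ and open embeddings $\alpha:B^{k_q}_\epsilon\times N\to S^{k_p-1}$ and $\beta:N\times B^{c_p}_\epsilon\to S^{c_q-1}$ such that
\[
h_{pq}(\alpha(u,w),v)=(u,\beta(w,v)),
\]
and $\gamma$ is one of the orbits with $u=0$ and $v=0$. It is \emph{smoothly split} at $\gamma$ if $\alpha$ can be taken to be a diffeomorphism onto its image. A gradient-like flow is \emph{Morse--Smale} if its rest points have Morse charts for which it is split at every nonconstant orbit.
\end{definition}

In the coordinates $(u,w,v)$ on the orbits near $\gamma$, we have $\cD(p)=\{v=0\}$ and $\cA(q)=\{u=0\}$. So these manifolds are transverse.

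\section{A Strengthened Transversality Lemma}\label{sec_transversality}

Suppose $V$ is a manifold of dimension $n-1$. Suppose $S$ and $Z$ are submanifolds of codimensions $c$ and $k$ which are closed as subsets. Suppose they have \emph{framings}. These are open embeddings $a$ and $b$, into $V$, of neighborhoods of $S\times0$ in $S\times\R^c$ and of $0\times Z$ in $\R^k\times Z$, with $a(\sigma,0)=\sigma$ and $b(0,\zeta)=\zeta$. Put $N=S\cap Z$.

We say that $a$ and $b$ \emph{commute} at $z\in N$ if $N$ is a manifold of dimension $n-1-k-c$ near $z$ and, for $w\in N$ near $z$ and small $u$ and $v$,
\begin{equation}\label{eq_commute}
b(u,w)\in S,\qquad a(w,v)\in Z,\qquad a(b(u,w),v)=b(u,a(w,v)).
\end{equation}
By invariance of domain, $(u,w)\mapsto b(u,w)$ and $(w,v)\mapsto a(w,v)$ are then open embeddings into $S$ and $Z$. If $S$ is a smooth manifold, we say that $a$ and $b$ \emph{commute smoothly} at $z$ if moreover $N$ is a smooth submanifold of $S$ near $z$ and the first of these embeddings is a local diffeomorphism. Both conditions are open in $N$.

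\begin{lemma}\label{lem_transversality}
Suppose $c\geq1$.

(1). Suppose $n\geq6$, $S$ is smooth, and $a$ and $b$ commute smoothly outside a compact subset $K$ of $N$. Then $S$ and $a$ can be moved by a compactly supported isotopy of $V$ so that $a$ and $b$ commute smoothly at every point of intersection.

(2). If $n=5$, the same is true with the smoothness conditions omitted.
\end{lemma}

If $k=0$, then $Z$ is open and there is nothing to prove. So we assume $k\geq1$. After each isotopy we keep the names $S$, $a$ and $N$.

\begin{proof}[Proof of (1)]
Let $U$ be the image of $a$, with the smooth structure $\Theta$ which makes $a$ a diffeomorphism.

Step 1: we make $b$ smooth near $N$, except at isolated points. Near a point of $N-K$, the two sides of the last equation in (\ref{eq_commute}) define $\Theta$-smooth coordinates $(u,w,v)$. Hence there is an open set $Z_1\supseteq N-K$ in $Z$ which is a smooth submanifold of $U$, such that $b$ is a local diffeomorphism along $0\times Z_1$.

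Choose a relatively compact open set $Y$ in $Z$ with $K\subseteq Y$ and $\overline Y\subseteq U$. Choose a compact neighborhood $K_1\subseteq Y$ of $K$. Let $C\subseteq Z_1$ be a closed neighborhood of $N-\Int K_1$ in $Z$. By compactness there is $\delta>0$ such that $b(B^k_\delta\times Y)$ is relatively compact in $U$ and $b^*\Theta$ is a product structure over a neighborhood of $C\cap Y$.

Apply Lemma \ref{lem_smoothing} of the Appendix. We obtain a closed discrete subset $F$ of $Y$, disjoint from $C$, and an isotopy of the open set $W=b(B^k_\delta\times(Y-F))$. It is stationary over $C$ and carries $\Theta$ to a product structure. Take it so small near the frontier of $W$ that it extends to $V$ by the identity. Move $S$, $a$ and $\Theta$ by this isotopy.

The map $a$ is still smooth, and now $b$ is smooth on $B^k_\delta\times(Y-F)$. Nothing has changed near $\Int C$, so $a$ and $b$ commute smoothly on $N\cap\Int C$. Nothing has changed outside $W$, so $K_2=N-\Int C$ is a compact subset of $Y$.

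Step 2: we make $S$ transverse to $Z$. Choose a compact neighborhood of $K_2$ in $U$ whose intersection with $Z$ lies in $Y$. It contains only finitely many points of $F$. Outside $K_2$, the smooth submanifolds $S$ and $Y-F$ are already transverse. By smooth transversality, and since $c\geq1$, a diffeotopy supported in this neighborhood moves $S$ off $F$ and makes it transverse to $Y-F$. The set of points of $N$ where $a$ and $b$ fail to commute smoothly is now compact and lies in $W$, where all the data are smooth.

Step 3: we straighten the framings. We work in $W$. Choose a closed set $N_0\subseteq N$, with relatively compact complement, along which $a$ and $b$ commute smoothly. The normal bundle of $N$ in $Z$ is the restriction of the normal bundle of $S$. So $N$ has a smooth framing $\beta(w,v)$ in $Z$ which equals $a(w,v)$ for $w$ near $N_0$ and satisfies
\begin{equation}\label{eq_normal}
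\partial_v\beta(w,0)\equiv\partial_va(w,0)\pmod{TS}.
\end{equation}
Use $T(u,w,v)=b(u,\beta(w,v))$ as coordinates near $N$. Then $Z=\{u=0\}$, and $S$ is a graph $v=g(u,w)$ with $g(0,w)=0$. Moreover $g=0$ near $N_0$.

Consider the isotopy $(u,w,v-\tau g(u,w))$, $0\leq\tau\leq1$. Its generating field vanishes on $Z$ and near $N_0$. Cutting off this field gives a compactly supported diffeotopy which fixes $Z$ pointwise and agrees with the formula near $N$. It changes neither $N$ nor (\ref{eq_normal}), and afterwards $S=\{v=0\}$ near $N$.

Now let $\psi(u,w,v)=T^{-1}a(T(u,w,0),v)$. This map is the identity on $\{v=0\}$ and near $N_0$. By (\ref{eq_normal}), its derivative along $N$ is the identity on $TS$ and on the quotient by $TS$. Thus every convex combination of this derivative and the identity is invertible. Interpolating between the identity and $\psi$ along short geodesics of a product metric therefore gives an isotopy of germs along $N$. It fixes $S$ pointwise and is stationary near $N_0$. Cut off its generating field as before, and move $a$ by the inverse of the resulting diffeotopy. Then $N$ is unchanged and
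\[
a(b(u,w),v)=b(u,\beta(w,v)).
\]
Setting $u=0$ gives $a(w,v)=\beta(w,v)$. This proves (\ref{eq_commute}) along all of $N$.
\end{proof}

\begin{proof}[Proof of (2)]
We use two theorems on locally flat submanifolds of $4$-manifolds. First, a submanifold which is transverse to the normal bundle of another one near a closed set can be made transverse to it everywhere, by an isotopy supported near the remaining intersections (\cite{quinn2}, \cite[sec.\ 9.5]{FQ}). Second, a normal vector bundle given near a closed subset of a submanifold extends over the submanifold, uniquely up to a relative ambient isotopy \cite[thm.\ 9.3A]{FQ}.

By the first theorem, after a compactly supported isotopy, $N$ is a locally flat submanifold of $Z$ and $S$ coincides with $b(\R^k\times N)$ near $N$. Choose $N_0$ as in Step 3. Since $\dim Z\leq3$, the submanifold $N$ has a normal vector bundle $\beta:\nu\to Z$ which agrees with $a$ near $N_0$. Then $(u,\xi)\mapsto b(u,\beta(\xi))$ is a normal vector bundle of $S$ near $N$. It also agrees with $a$ near $N_0$.

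By the second theorem, it extends to a normal bundle of $S$ which agrees with $a$ outside a compact set. Furthermore, after a compactly supported isotopy fixing $S$, the framing $a$ is a linear trivialization of this bundle. Thus, near $N$,
\[
a(b(u,w),v)=b(u,\beta(J(u,w)v))
\]
for linear isomorphisms $J(u,w):\R^c\to\nu_w$, which are independent of $u$ when $w$ is outside a compact set. For small $u$, the automorphism $J(u,w)^{-1}J(0,w)$ is close to the identity. So it is realized near $N$ by a compactly supported isotopy which preserves the fibres of $a$ and fixes $S$. After this isotopy $J$ is independent of $u$, and (\ref{eq_commute}) follows as in Step 3.
\end{proof}

\section{Properties of Moduli Spaces}\label{sec_moduli}

In this section, we show that splitting propagates from the pieces of a broken trajectory to the orbits near it. Suppose a gradient-like flow has a Morse chart at each rest point.

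\begin{lemma}\label{lem_broken}
Suppose $\Gamma=\gamma_0\cdots\gamma_m$ is a broken trajectory through $p_0,\dots,p_{m+1}$, and the flow is split at each $\gamma_i$, with data $(\alpha_i,\beta_i,N_i)$. Then $\Gamma$ has a neighborhood in $\bM(p_0,p_{m+1})$ homeomorphic to $\prod_iN_i\times[0,\delta)^m$, in which the trajectories broken at $p_i$ are given by $t_i=0$. The flow is split at each unbroken trajectory in this neighborhood. It is smoothly split there if it is smoothly split at every $\gamma_i$.
\end{lemma}
\begin{proof}
Suppose we are given $w_i\in N_i$, numbers $t_1,\dots,t_m\in[0,\delta)$, and small vectors $u_{m+1}$ and $v_0$. Define
\begin{equation}\label{eq_recursion}
u_i=t_i\,\alpha_i(u_{i+1},w_i),\qquad v_i=t_i\,\beta_{i-1}(w_{i-1},v_{i-1})\qquad(1\leq i\leq m).
\end{equation}
The first recursion runs downward and the second runs upward. They are independent of each other, and they make sense for small $\delta$ because $|u_i|=|v_i|=t_i$.

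Let $\gamma_i'$ be the orbit with exit coordinates $(\alpha_i(u_{i+1},w_i),v_i)$ at $p_i$. Its entrance coordinates at $p_{i+1}$ are $(u_{i+1},\beta_i(w_i,v_i))$. If $t_i>0$, then $\gamma'_{i-1}=\gamma'_i$ by (\ref{eq_passage}). If $t_i=0$, then $\gamma'_{i-1}$ ends at $p_i$ and $\gamma'_i$ starts there.

Taking $u_{m+1}=0$ and $v_0=0$, we obtain a broken trajectory $\Gamma(w,t)$ from $p_0$ to $p_{m+1}$, which determines $(w,t)$. It is continuous in $(w,t)$. Indeed, by Lemma \ref{lem_compact}, any limit of $\Gamma(w^\nu,t^\nu)$ is a broken trajectory, and it contains the limits of the orbits $\gamma_i'$.

Conversely, let $\Gamma'\in\bM(p_0,p_{m+1})$ be close to $\Gamma$. It contains a unique orbit $\gamma_i'$ passing near a chosen point of $\gamma_i$. This orbit has coordinates $(u_{i+1},w_i,v_i)$ which depend continuously on $\Gamma'$. After $\gamma'_{i-1}$ enters the chart at $p_i$, the trajectory $\Gamma'$ leaves that chart near $\gamma_i$, hence along $\gamma'_i$. So (\ref{eq_recursion}) holds with $t_i=|u_i|$. Since $\Gamma'$ starts at $p_0$ and ends at $p_{m+1}$, we have $v_0=0$ and $u_{m+1}=0$. This proves the first claim.

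Finally, take all $t_i>0$ and let $u=u_{m+1}$ and $v=v_0$ vary. Then
\[
h_{p_0p_{m+1}}(\alpha_0(u_1,w_0),v)=(u,\beta_m(w_m,v_m)).
\]
Here $\alpha_0(u_1,w_0)$ depends only on $(u,w,t)$, and $\beta_m(w_m,v_m)$ depends only on $(w,t,v)$. The first map is composed of the $\alpha_i$ and of polar coordinate maps. So it is an open embedding, and it is a diffeomorphism onto its image if all the $\alpha_i$ are. The second map is an open embedding for the same reason. This is a splitting with $N=\prod_iN_i\times(0,\delta)^m$.
\end{proof}

\begin{theorem}\label{thm_spherical}
The flow category of a Morse--Smale flow on a closed $n$-manifold is spherical of dimension $n$.
\end{theorem}
\begin{proof}
Put $\ind(p)=k_p$. Condition (1) of Definition \ref{def_spherical} is Lemma \ref{lem_broken}. The exit coordinate $\theta$ of the first orbit of a broken trajectory defines a continuous bijection from the compact space $L^-(p)$ to $S^{k_p-1}$. This is a homeomorphism. The upper link is treated in the same way.
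\end{proof}

\section{Existence of Morse--Smale Flows}\label{sec_existence}

Suppose $M=H_1\cup\dots\cup H_\ell$ is a handle decomposition. Put $M_j=H_1\cup\dots\cup H_j$ and $V_j=\partial M_j$. The handle $H_p=D^{k_p}\times D^{c_p}$ is attached by an embedding $a_p:S^{k_p-1}\times D^{c_p}\to V_{p-1}$.

Put the linear flow $(e^tx,e^{-t}y)$ on each handle. An orbit enters $H_p$ through $D^{k_p}\times S^{c_p-1}$ and leaves through $S^{k_p-1}\times D^{c_p}$. It then lies on $V_{p-1}$ and has a unique continuation in the lower handles. Reversing the order of the handles gives a unique continuation backward. Concatenation thus defines a flow on $M$. It is continuous, by induction on the number of handles, because the exit time $-\log|x|$ is continuous. We call it the \emph{handle flow}. It is gradient-like, and the open handles are Morse charts. The holonomy $h_{pq}$ depends only on $a_1,\dots,a_p$.

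\begin{theorem}\label{thm_existence}
Suppose $M$ is a closed manifold of dimension $n\geq5$ with a handle decomposition. Then the attaching maps can be changed successively by ambient isotopies so that the handle flow is Morse--Smale.
\end{theorem}
\begin{proof}
Call an orbit starting at $p$ \emph{good} if the flow is split at it, and smoothly split in case $n\geq6$ and $c_p\geq1$. Assume that all orbits starting at $1,\dots,p-1$ are good. We shall move $a_p$ by an isotopy of $V=V_{p-1}$ so that all orbits starting at $p$ are good. Such a move changes $M_p$ by a homeomorphism, which we use to transport the later attaching maps. So the total space remains homeomorphic to $M$.

Let $S\subseteq V$ be the attaching sphere, with its standard smooth structure and the framing $a=a_p$. For $q<p$, put $Z_q=\cA(q)\cap V$. These sets partition $V$. Each $Z_{>q}=\bigcup_{q'>q}Z_{q'}$ is closed, since its complement consists of the points whose orbits enter $\Int M_q$.

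Entrance coordinates at $q$ identify a neighborhood of $Z_q$ in $V$ with an open subset of $B^{k_q}\times S^{c_q-1}$. This gives $Z_q$ a framing $b_q$, and $h_{pq}=b_q^{-1}a$. Comparing Definition \ref{def_split} with (\ref{eq_commute}), we see that the flow is split (smoothly split) at the orbit through $z\in S\cap Z_q$ exactly when $a$ and $b_q$ commute (commute smoothly) at $z$. If $c_p=0$, then $S$ is open in $V$ and they always commute. So assume $c_p\geq1$.

We proceed by downward induction on $q$. Suppose the orbits through $S\cap Z_{>q}$ are good. Let $K$ be the set of points of $S\cap Z_q$ whose orbits are not good.

We claim that $K$ is compact. It is closed in $S\cap Z_q$, and $S\cap(Z_q\cup Z_{>q})$ is compact. So it suffices to show that no sequence $z_\nu\in K$ converges to a point $z\in Z_{>q}$. Suppose one does. By Lemma \ref{lem_compact}, a subsequence of the orbits of the $z_\nu$ converges to a broken trajectory $\gamma_0\cdots\gamma_m$ from $p$ to $q$ with $z\in\gamma_0$. The orbit $\gamma_0$ is good by the induction on $q$. The other $\gamma_i$ are good by the induction on $p$, and they start at rest points with $c\geq1$, since these rest points have incoming orbits. By Lemma \ref{lem_broken}, the orbit of $z_\nu$ is good for large $\nu$. This contradiction proves the claim.

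Apply Lemma \ref{lem_transversality} in the manifold $V-Z_{>q}$ to $S-Z_{>q}$ and $Z_q$. We obtain an isotopy of $V$ which is stationary near $Z_{>q}$ and makes all orbits through $S\cap Z_q$ good. The orbits through $S\cap Z_{>q}$ remain good. This completes both inductions.
\end{proof}

\begin{remark}
For $n\geq6$, the proof makes $\cD(p)\cap\cA(q)$ a smooth submanifold of the disc $\cD(p)$ whenever $k_p<n$. No smoothness is asserted for the orbits leaving a source. There the attaching sphere has codimension zero and cannot avoid the set $F$ in Lemma \ref{lem_transversality}.
\end{remark}

\section{Moduli Spaces and Topological Equivalence}\label{sec_equivalence}

Qin proved that compactified moduli spaces are invariants of topological equivalence \cite[thm.\ 6.7]{qin}. In this section, we show that together with composition they are a complete invariant. No transversality is needed for this.

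Suppose $\cC$ is a flow category. Number its objects $1,\dots,\ell$ so that $p\succ q$ implies $p>q$. Call $[q,p]$ the \emph{range} of a morphism in $\cC(p,q)$. Define
\[
X(\cC)=\Big(\bigsqcup_{p\succeq q}\cC(p,q)\times[q,p]\Big)\Big/\sim,
\]
where $(\Gamma,s)\sim(\Gamma',s)$ if $\Gamma=\Gamma_1\Delta\Gamma_2$ and $\Gamma'=\Gamma_1'\Delta\Gamma_2'$ for some $\Delta$ whose range contains $s$. Identity morphisms are allowed here.

By unique factorization this is an equivalence relation. Each class $[\Gamma,s]$ has a unique \emph{reduced} representative. It is either $(\mathrm{id}_p,p)$, which we denote by $p$, or $(\gamma,s)$ with $\gamma$ indecomposable and $s$ interior to its range. The relation is a finite union of continuous images of compact sets, so it is closed. Thus $X(\cC)$ is compact and metrizable. Fix a metric on it.

\begin{lemma}\label{lem_flow}
The space $X(\cC)$ carries a gradient-like flow whose rest points are the objects and whose other orbits are the curves $s\mapsto[\gamma,s]$, with $\gamma$ indecomposable and $s$ decreasing. Its flow category is isomorphic to $\cC$.
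\end{lemma}
\begin{proof}
Let $d(z)$ be the minimum of $1$ and the distance from $z$ to the set of objects. If $j$ is an integer nearest to $s$, put
\[
\sigma(\Gamma,s)=|s-j|+(1-2|s-j|)\,d([\Gamma,j]).
\]
This function is continuous, is uniformly Lipschitz in $s$, and depends only on $[\Gamma,s]$. It vanishes exactly when $[\Gamma,s]$ is an object. The equation $\dot s=-\sigma(\Gamma,s)$ defines a continuous flow on each $\cC(p,q)\times[q,p]$. These flows respect $\sim$ and descend to the required flow. The map $\Gamma\mapsto\{[\Gamma,s]\}_s$ is a continuous bijection $\cC(p,q)\to\bM(p,q)$ which respects composition. By compactness it is a homeomorphism.
\end{proof}

\begin{theorem}\label{thm_reconstruction}
A gradient-like flow with flow category $\cC$ is topologically equivalent to the flow on $X(\cC)$. Two gradient-like flows are topologically equivalent if and only if their flow categories are isomorphic.
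\end{theorem}
\begin{proof}
Choose $f$ with $f(p)=p$ for the chosen numbering. By Lemma \ref{lem_compact}, $[\Gamma,s]\mapsto\Gamma(s)$ is a continuous map from $X(\cC)$ to the phase space. It is bijective, because each point is either a rest point or is determined by its orbit and its level. Hence it is a homeomorphism, and it preserves oriented orbits.

Given an isomorphism of flow categories, use corresponding numberings on the two sides. Then the two spaces $X(\cC)$ are identified, together with their oriented orbits. Conversely, a topological equivalence is continuous for the Hausdorff metric, so it induces an isomorphism of flow categories.
\end{proof}

\section{Realization of Flow Categories}\label{sec_realization}

In this section, we show that $X(\cC)$ is a manifold with a Morse--Smale flow when $\cC$ is spherical. We first construct gluing maps.

Let $J$ be a set of objects. Define a flow category $\cC^J$ with the same objects. Its nonidentity morphisms are strings $\Gamma_0\,t_1\,\Gamma_1\cdots t_m\,\Gamma_m$ of composable nonidentity morphisms of $\cC$, with $t_i\in[0,1]$ and with all junction objects in $J$. A substring $\Gamma\,1\,\Gamma'$ is identified with the composite $\Gamma\Gamma'$, and we use the quotient topology. Composition at an object of $J$ joins two strings with parameter $0$. Composition at any other object composes the two adjacent letters. Write $W\cC$ for $\cC^J$ when $J$ contains all objects.

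\begin{lemma}\label{lem_gluing}
If $\cC$ satisfies condition (1) of Definition \ref{def_spherical}, then $W\cC\cong\cC$.
\end{lemma}
\begin{proof}
We have $\cC^{J\cup\{q\}}=(\cC^J)^{\{q\}}$ for $q\notin J$, and the construction respects isomorphisms. So it suffices to prove $\cC^{\{q\}}\cong\cC$ for one object $q$.

For $p\succ q\succ r$, let $F=\cC(p,q)\times\cC(q,r)$ be the face of $\cC(p,r)$ consisting of the morphisms which factor through $q$. We construct collars $\kappa:F\times[0,\delta)\to\cC(p,r)$ such that
\begin{equation}\label{eq_collar}
\kappa(\Gamma_0\Gamma_1,\Gamma_2,t)=\Gamma_0\,\kappa(\Gamma_1,\Gamma_2,t),\qquad
\kappa(\Gamma_1,\Gamma_2\Gamma_3,t)=\kappa(\Gamma_1,\Gamma_2,t)\,\Gamma_3
\end{equation}
for nonidentity $\Gamma_i$. We also require that $\kappa(z,t)$ factors through an object other than $q$ only if $z$ does. We use induction on $p-r$ and decrease $\delta$ at each step.

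Let $E$ be the union of the other faces of $\cC(p,r)$. By the corner charts, $E$ and $F$ are manifolds with common boundary $E\cap F$. The equations (\ref{eq_collar}) prescribe $\kappa$ on $(E\cap F)\times[0,\delta)$. By induction the prescriptions agree on overlaps and preserve each face. So they form a collar of $\partial E$ in $E$.

By the corner charts again, the pair $(E,E\cap F)$ is locally collared in $(\cC(p,r),F)$. It is therefore collared as a pair. Indeed, Connelly's construction \cite{connelly} pushes along finitely many local collars, so it preserves a subspace which they preserve. Multiplying the prescribed collar by this collar coordinate gives a collar of $F$ near $\partial F$. By the relative collaring theorem \cite[Essay I, app.\ A]{KS}, it extends over the rest of $F$. For small $\delta$, compactness gives the requirement on factorizations. This completes the induction.

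The space $\cC^{\{q\}}(p,r)$ is $\cC(p,r)$ with an external collar $F\times[0,1]$ attached along $F\times1$. For each $z\in F$, map the arc $(z\times[0,1])\cup\kappa(z\times[0,\delta/2])$ onto $\kappa(z\times[0,\delta/2])$ by the same linear reparametrization, sending $(z,0)$ to $z$. Use the identity elsewhere. These homeomorphisms respect composition by the properties of $\kappa$.
\end{proof}

Identify $\cC$ with $W\cC$. Joining two strings with parameter $t$ defines \emph{gluing maps}
\[
\cC(p,q)\times\cC(q,r)\times[0,1)\to\cC(p,r),\qquad(\Gamma,\Gamma',t)\mapsto\Gamma\#_t\Gamma'.
\]
They are open embeddings, $\#_0$ is composition, and
\[
(\Gamma\#_t\Gamma')\#_{t'}\Gamma''=\Gamma\#_t(\Gamma'\#_{t'}\Gamma'').
\]
For $p>q>r$, let $t_q:\cC(p,r)\to[0,1]$ be the parameter of a string at $q$, taken to be $1$ if there is none. It is continuous, and $\{t_q<1\}$ is the image of the gluing map at $q$. A nonidentity string is indecomposable exactly when all its parameters are positive.

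\begin{theorem}\label{thm_realization}
Suppose $\cC$ is spherical of dimension $n$. Then $X(\cC)$ is a closed $n$-manifold, and its flow is Morse--Smale.
\end{theorem}
\begin{proof}
Put $k_q=\ind(q)$ and $c_q=n-k_q$. Identify $L^-(q)$ with $S^{k_q-1}$ and $L^+(q)$ with $S^{c_q-1}$. Denote the class of a morphism in a link by $\langle\cdot\rangle$.

First, we construct a Morse chart at $q$. If $|s-q|<\frac12$, then $q$ lies in the range of any representative of $[\Gamma,s]$. Put $t=0$ if $q$ is an endpoint of $\Gamma$, and $t=t_q(\Gamma)$ otherwise. This is a well defined continuous function of $[\Gamma,s]$. If $t<1$, write $\Gamma=\Gamma^+\#_t\Gamma^-$ at $q$, where one factor is omitted if $q$ is an endpoint. Define $(x,y)\in\R^{k_q}\times\R^{c_q}$ by
\begin{equation}\label{eq_chart}
|x||y|=t,\qquad |y|^2-|x|^2=2(s-q),\qquad x=|x|\,\langle\Gamma^-\rangle,\qquad y=|y|\,\langle\Gamma^+\rangle.
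\end{equation}
If a factor is missing, the corresponding vector is zero.

The point $(x,y)$ does not depend on the representative, and it is continuous in $[\Gamma,s]$. Each class in a link contains exactly one indecomposable morphism. Comparing reduced representatives, we see that (\ref{eq_chart}) is a bijection from the open set $\{|s-q|<\frac12,\ t<1\}$ onto
\[
\big\{(x,y)\ \big|\ |x||y|<1,\ \big||y|^2-|x|^2\big|<1\big\}.
\]
The sets $\{|s-q|\leq\frac12-\epsilon,\ t\leq1-\epsilon\}$ are compact, so this bijection is proper and hence a homeomorphism. Along an orbit only $s$ varies. Therefore its inverse restricts to a Morse chart on $B^{k_q}\times B^{c_q}$. Every point flows into one of these charts, so $X(\cC)$ is an $n$-manifold.

Second, we verify the splitting. Let $\gamma\in\cC^\circ(p,q)$. Write $u\in B^{k_q}$ as $t'\langle\Gamma^-\rangle$ with $\langle\Gamma^-\rangle\in L^-(q)$, and write $v\in B^{c_p}$ as $t\langle\Gamma^+\rangle$ with $\langle\Gamma^+\rangle\in L^+(p)$. Define
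\begin{equation}\label{eq_alpha}
\alpha_{pq}(u,\gamma)=\langle\gamma\#_{t'}\Gamma^-\rangle\in L^-(p),\qquad
\beta_{pq}(\gamma,v)=\langle\Gamma^+\#_t\gamma\rangle\in L^+(q).
\end{equation}
When $u=0$ or $v=0$, the corresponding value is $\langle\gamma\rangle$. These maps are well defined and continuous. They are injective, because the arguments can be read from the indecomposable string representing the value. Since $\cC^\circ(p,q)$ is a manifold of dimension $k_p-k_q-1$, they are open embeddings by invariance of domain.

Consider the indecomposable factor of $\Gamma^+\#_t\gamma\#_{t'}\Gamma^-$ which contains $\gamma$. By (\ref{eq_chart}) and associativity, its orbit has exit coordinates $(\alpha_{pq}(u,\gamma),v)$ at $p$ and entrance coordinates $(u,\beta_{pq}(\gamma,v))$ at $q$. This is the equation in Definition \ref{def_split}.
\end{proof}

\begin{remark}
By (\ref{eq_chart}), the function $s$ equals $q+\frac12(|y|^2-|x|^2)$ near $q$. Near any other point it is a coordinate. So every Morse--Smale flow has a Lyapunov function which is a topological Morse function.
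\end{remark}

\begin{theorem}\label{thm_smooth}
Suppose $\cC$ is spherical of dimension $n\leq4$. Then $X(\cC)$ has a smooth structure for which its oriented orbits are those of a smooth negative gradient field of a Morse function, and this field satisfies transversality.
\end{theorem}
\begin{proof}
The manifolds $\cC^\circ(p,q)$ and $L^\pm(p)$ have dimension at most three. In these dimensions, a smooth structure near a closed subset extends over the manifold, and homeomorphic smooth manifolds are diffeomorphic (see \cite{moise}, \cite[Essay V]{KS}).

We first smooth $\cC^\circ(p,q)$, by induction on $p-q$, so that all gluing maps of indecomposable morphisms are local diffeomorphisms for $0<t<\delta$. The gluing maps prescribe smooth structures on the open sets $\{0<t_r<\delta\}$ of $\cC^\circ(p,q)$. These agree on overlaps, by associativity and induction. Extend the structure from a neighborhood of the closed set where some $t_r\leq\delta/2$, and replace $\delta$ by $\delta/2$.

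Next we smooth $L^-(p)$, by induction on $p$. The maps $\alpha_{pq}$ of (\ref{eq_alpha}), restricted to $|u|<\delta$, cover $L^-(p)$. For $p>r>q$, the overlap of the images of $\alpha_{pr}$ and $\alpha_{pq}$ is described by
\[
\alpha_{pr}\big(t\,\alpha_{rq}(u,\gamma'),\gamma\big)=\alpha_{pq}(u,\gamma\#_t\gamma'),\qquad 0<t<\delta.
\]
So these maps form a smooth atlas. Choose the identification $L^-(p)=S^{k_p-1}$ to be a diffeomorphism. Treat $L^+(p)$ symmetrically. Now every holonomy $h_{pq}$ is smooth on the orbits with $|u|<\delta$ and $|v|<\delta$.

Near a rest point of $X(\cC)$, use the coordinates $(x,y)$, with $|x||y|<\delta$. Near a point of $\cD(p)-\{p\}$, use the exit coordinates at $p$, with $|v|<\delta$, together with $s$. The transition maps are composed of the above holonomies and of the changes of variables (\ref{eq_passage}) and (\ref{eq_chart}). So they are smooth, $s$ is a Morse function, and the orbits form a smooth foliation away from the rest points.

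Choose a smooth function $\rho$ which is positive away from the rest points and equals $|x|^2+|y|^2$ near each of them. The field $\xi$ tangent to the orbits with $\xi s=-\rho$ equals $(x,-y)$ near the rest points. So it is the negative gradient of $s$ for some metric \cite[lem.\ 2.2]{qin}. It satisfies transversality because the splittings are smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_C}]
The map in the statement is well defined by Theorem \ref{thm_spherical}, and it is injective by Theorem \ref{thm_reconstruction}. It is surjective by Lemma \ref{lem_flow} and Theorem \ref{thm_realization}. The claim for $n\leq4$ is Theorem \ref{thm_smooth}.

It remains to consider a smooth gradient flow satisfying transversality. Its links are the unstable and stable spheres of its critical points. By \cite[thm.\ 7.5]{qin}, $\bM(p,q)$ is a compact manifold with corners of dimension $\ind(p)-\ind(q)-1$, and its stratum of codimension $m$ consists of the trajectories broken $m$ times.

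Near a trajectory broken at $p_1,\dots,p_m$ there are $m$ local faces. On the interior of each face the breaking point is constant, and it is one of the $p_i$. The trajectories broken at $p_i$ form the product $\bM(p,p_i)\times\bM(p_i,q)$, in which those broken only once are dense. So every $p_i$ occurs for exactly one local face, and this face consists of the nearby trajectories broken at $p_i$.

Hence the flow category $\cC$ is spherical. By Theorem \ref{thm_reconstruction}, the flow is topologically equivalent to the flow on $X(\cC)$. It is therefore Morse--Smale by Theorem \ref{thm_realization}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_A}]
If $\dim M\geq5$, then $M$ has a handle decomposition (\cite[Essay III]{KS}, \cite{quinn1}), and Theorem \ref{thm_existence} applies to every such decomposition. If $M$ is smoothable, which is automatic when $\dim M\leq3$, it carries a gradient flow satisfying transversality \cite{smale}. This flow is Morse--Smale by Theorem \ref{thm_C}. Conversely, a $4$-manifold with a Morse--Smale flow is smoothable by Theorem \ref{thm_C}.
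\end{proof}

\begin{remark}
By Theorem \ref{thm_A}, the last assertion of Theorem \ref{thm_C} fails whenever there is a nonsmoothable closed $n$-manifold with $n\geq5$. We do not determine which spherical flow categories come from smooth flows in those dimensions. Also, the invariant in Theorem \ref{thm_C} is geometric: it reduces the classification of flows in dimension $n$ to that of compatible systems of manifolds with corners of dimension less than $n$. It does not provide an algorithm.
\end{remark}

\section{CW Structures}\label{sec_CW}

Suppose $\phi$ is a Morse--Smale flow on $M$. Following \cite{qin}, let $\bD(p)$ be the set of pairs $(\Gamma,z)$, where $\Gamma\in\bM(p,q)$ and $z\in\cD(q)$ for some $q\preceq p$. Identify such a pair with the union of $\Gamma$ and the orbit segment from $q$ to $z$, and use the Hausdorff metric. The proof of Lemma \ref{lem_compact} shows that $\bD(p)$ is compact and that the evaluation map $e(\Gamma,z)=z$ is continuous. The flow acts continuously on $\bD(p)$ by moving $z$.

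\begin{theorem}\label{thm_disc}
The space $\bD(p)$ is homeomorphic to $D^{k_p}$, and $e$ maps its interior homeomorphically onto $\cD(p)$.
\end{theorem}
\begin{proof}
The pairs with $q=p$ form an open set, which $e$ maps bijectively onto $\cD(p)$. Since $\bD(p)$ is compact and $e$ maps the other pairs outside $\cD(p)$, this bijection is a homeomorphism. The Morse chart and the flow identify this open set with $\R^{k_p}$.

Now consider $(\Gamma,z)$, where $\Gamma=\gamma_0\cdots\gamma_m$ ends at $q\neq p$. Applying the flow, we may assume that $z=\chi_q(x_0,0)$. A nearby element has its endpoint at some $\chi_q(x,y)$. Put $\tau=|y|$. In the notation of Lemma \ref{lem_broken}, this element satisfies (\ref{eq_recursion}) with
\[
v_0=0,\qquad u_{m+1}=\tau x,\qquad y=\tau\,\beta_m(w_m,v_m).
\]
Conversely, these equations determine a unique element from $(w,t,\tau,x)$. As in that lemma, we obtain a chart with values in $\prod_iN_i\times[0,\delta)^{m+1}\times B^{k_q}$. This space has dimension $k_p$, and its interior corresponds to the points of $\cD(p)$.

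Thus $\bD(p)$ is a compact manifold with boundary whose interior is $\R^{k_p}$. The claim is clear if $k_p\leq1$. Otherwise, comparing a collar of the boundary with the complements of large balls shows that the boundary is homotopy equivalent to $S^{k_p-1}$. It is homeomorphic to $S^{k_p-1}$ by the topological Poincar\'e conjecture, which holds in all dimensions \cite{newman,FQ,MT}. Removing an open collar, we see that $\bD(p)$ is homeomorphic to a compact region of $\R^{k_p}$ bounded by a bicollared sphere. This region is a disc by the generalized Schoenflies theorem \cite{brown}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_B}]
The claims on moduli spaces are Theorem \ref{thm_spherical} and Lemma \ref{lem_gluing}. The sets $\cD(p)$ form a finite partition of $M$. The map $e$ sends $\partial\bD(p)$ onto the union of the $\cD(q)$ with $q\prec p$, and $k_q<k_p$ for these $q$ by Definition \ref{def_split}. By Theorem \ref{thm_disc}, the maps $e$ are therefore the characteristic maps of a CW decomposition of $M$. Definition \ref{def_split} is symmetric under reversal of time, so the same holds for the stable manifolds. It also shows that the cells of the two decompositions are transverse.
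\end{proof}

\appendix
\section{}

This appendix proves the smoothing lemma used in Section \ref{sec_transversality}. It is a form of the Product Structure Theorem in which the factor may have low dimension. We use the following results. Each is relative to a closed subset near which the data are already as required.

(i). In dimensions at least five, concordant smooth structures are isotopic, by an isotopy smaller than any given positive continuous function \cite[Essay I, thm.\ 4.1]{KS}.

(ii). If $\dim Y\geq5$, every smooth structure on $\R^k\times Y$ is concordant to a product structure \cite[Essay I, thm.\ 5.1]{KS}.

(iii). In dimensions at least five, concordance classes of smooth structures correspond to homotopy classes of vector bundle reductions of the stable tangent microbundle \cite[Essay IV, thm.\ 10.1]{KS}.

(iv). In any dimension, if no component of the complement of the closed subset has compact closure, then every vector bundle reduction of the unstable tangent microbundle is homotopic to one induced by a smooth structure (\cite{lashof}, \cite[Essay V]{KS}, \cite[sec.\ 8.3]{FQ}).

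(v). For $d\leq4$, we have $\pi_i(TOP/O,\,TOP(d)/O(d))=0$ for $i\leq d-1$. For $d\leq3$ both spaces are $2$-connected \cite[Essay V]{KS}. For $d=4$ this is contained in \cite[thm.\ 8.7A]{FQ}.

\begin{lemma}\label{lem_smoothing}
Suppose $Y$ is a $d$-manifold, $C\subseteq Y$ is closed, and $d+k\geq5$. Suppose $\Theta$ is a smooth structure on $B^k\times Y$ which, over an open neighborhood $Y_1$ of $C$, is the product of the standard structure on $B^k$ with a smooth structure on $Y_1$. Then there is a closed discrete set $F\subseteq Y$, disjoint from $C$, with the following property. There is an isotopy of $B^k\times(Y-F)$, stationary over $C$ and smaller than any given positive continuous function, which carries $\Theta$ to a product structure.
\end{lemma}
\begin{proof}
If $d\geq5$, take $F=\emptyset$ and apply (ii) and (i).

Suppose $d\leq4$. Choose a neighborhood $C'\subseteq Y_1$ of $C$ which is closed in $Y$ and is a smooth submanifold of codimension zero in $Y_1$. The components of the manifold $Y-\Int C'$ form a locally finite family. Let $F$ contain one interior point of each of them, and put $Y'=Y-F$. Then $Y'-\Int C'$ has no compact component. By Poincar\'e duality, $H^i(Y',C';\Pi)=0$ for all $i\geq d$ and all local coefficient systems $\Pi$.

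The structure $\Theta$ gives a reduction of the stable tangent microbundle of $Y'$, which near $C'$ comes from the smooth structure on $Y_1$. The obstructions to deforming it, relative to $C'$, to an unstable reduction lie in
\[
H^i\big(Y',C';\pi_i(TOP/O,\,TOP(d)/O(d))\big).
\]
They vanish for $i\leq d-1$ by (v), and for $i\geq d$ by the previous paragraph. By (iv), the unstable reduction is induced, up to relative homotopy, by a smooth structure on $Y'$ extending the given one near $C$. By (iii), its product with $B^k$ is concordant to $\Theta$ relative to a neighborhood of $B^k\times C$. Now (i) gives the isotopy.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} A. Abbondandolo and P. Majer, \emph{Stable foliations and CW-structure induced by a Morse--Smale gradient-like flow}, arXiv:2003.07134.

\bibitem{BV} J. M. Boardman and R. M. Vogt, \emph{Homotopy invariant algebraic structures on topological spaces}, Lecture Notes in Math. 347, Springer, 1973.

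\bibitem{brown} M. Brown, \emph{A proof of the generalized Schoenflies theorem}, Bull. Amer. Math. Soc. 66 (1960), 74--76.

\bibitem{BRS} S. Buoncristiano, C. P. Rourke and B. J. Sanderson, \emph{A geometric approach to homology theory}, London Math. Soc. Lecture Note Ser. 18, 1976.

\bibitem{CJS} R. L. Cohen, J. D. S. Jones and G. B. Segal, \emph{Morse theory and classifying spaces}, preprint, 1995.

\bibitem{conley} C. Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conf. Ser. in Math. 38, 1978.

\bibitem{connelly} R. Connelly, \emph{A new proof of Brown's collaring theorem}, Proc. Amer. Math. Soc. 27 (1971), 180--182.

\bibitem{FQ} M. H. Freedman and F. Quinn, \emph{Topology of 4-manifolds}, Princeton Univ. Press, 1990.

\bibitem{GP} V. Galkin and O. Pochinka, \emph{Topology of 4-manifolds that admit non-singular flows with saddle orbits of the same index}, arXiv:2511.19968.

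\bibitem{gurevich} E. Gurevich, \emph{Three heteroclinic orbits induce a countable family of equivalence classes of regular flows}, arXiv:2603.07470.

\bibitem{KS} R. C. Kirby and L. C. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies 88, 1977.

\bibitem{lashof} R. Lashof, \emph{The immersion approach to triangulation and smoothing}, Proc. Sympos. Pure Math. 22, Amer. Math. Soc., 1971, 131--164.

\bibitem{manolescu} C. Manolescu, \emph{Pin(2)-equivariant Seiberg--Witten Floer homology and the triangulation conjecture}, J. Amer. Math. Soc. 29 (2016), 147--176.

\bibitem{moise} E. E. Moise, \emph{Affine structures in 3-manifolds V}, Ann. of Math. 56 (1952), 96--114.

\bibitem{MT} J. Morgan and G. Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Math. Monographs 3, 2007.

\bibitem{newman} M. H. A. Newman, \emph{The engulfing theorem for topological manifolds}, Ann. of Math. 84 (1966), 555--571.

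\bibitem{PS} J. Palis and S. Smale, \emph{Structural stability theorems}, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970, 223--231.

\bibitem{qin} L. Qin, \emph{An application of topological equivalence to Morse theory}, arXiv:1102.2838.

\bibitem{qin2} L. Qin, \emph{On the associativity of gluing}, J. Topol. Anal. 10 (2018), 585--604.

\bibitem{quinn1} F. Quinn, \emph{Ends of maps III: dimensions 4 and 5}, J. Differential Geom. 17 (1982), 503--521.

\bibitem{quinn2} F. Quinn, \emph{Topological transversality holds in all dimensions}, Bull. Amer. Math. Soc. 18 (1988), 145--148.

\bibitem{RS} C. P. Rourke and B. J. Sanderson, \emph{An embedding without a normal microbundle}, Invent. Math. 3 (1967), 293--299.

\bibitem{smale} S. Smale, \emph{On gradient dynamical systems}, Ann. of Math. 74 (1961), 199--206.

\bibitem{wehrheim} K. Wehrheim, \emph{Smooth structures on Morse trajectory spaces, featuring finite ends and associative gluing}, Geom. Topol. Monogr. 18 (2012), 369--450.

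\end{thebibliography}

\end{document}
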